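\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ber}{\widetilde{B}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CL}{C_{b,u}^{(L)}(\cA^2)}
\newcommand{\CR}{C_{b,u}^{(R)}(\Bn)}

\title[Invariant forms and the radial Toeplitz algebra]{Invariant Bilinear Forms and the Radial Toeplitz Algebra on the Bergman Space of the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the characterizations of the radial Toeplitz algebra over $\cA^2(\Bn)$ due to Dawson, Dewage, Mitkovski and \'Olafsson. It rests on the observation that every bounded M\"obius-invariant bilinear form on the trace class is symmetric.
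\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Werner's quantum harmonic analysis (QHA) \cite{W84} translates and convolves operators as if they were functions. Fulsche \cite{F20} used it to identify the Toeplitz algebra of the Fock space with the algebra of uniformly continuous operators. Dawson, Dewage, Mitkovski and \'Olafsson brought QHA to the Bergman space of the ball and proved the analogous result for radial operators. Their main theorem \cite[Theorem 6.14]{DDMO} says that seven classes of radial operators coincide, among them the radial Toeplitz algebra, the uniformly continuous operators, and the operators $S$ that are norm limits of $T_{\Ber_\alpha(S)}$. Here $\Ber_\alpha$ is the $\alpha$-Berezin transform, introduced for integer $\alpha$ on the disc by Su\'arez \cite{S04}. We give a simpler proof of the whole theorem.

The difficulty lies in the identity
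\begin{equation}\label{eq:key}
T_{\Ber_\alpha(S)}=\varphi_\alpha*S\qquad(S\text{ radial}),
\end{equation}
which says that an average of the translates of $S$ against an approximate identity is a Toeplitz operator. For integer $\alpha$ it goes back to Su\'arez \cite{S05} on the disc and to \cite{NZZ06,BHV14} on the ball. There it is deduced from the commutativity of the higher Berezin transforms of operators, which needs a proof of its own. In \cite{DDMO} it comes from an interchange law for triple convolutions \cite[Lemma 3.11]{DDMO}. That law is checked for Toeplitz operators and then extended one factor at a time, using the strong density of Toeplitz operators and a convergence theorem for convolutions. The same framework is carried to bounded symmetric domains in \cite{DDO26}, and the interchange law is quoted in \cite{MO26}.

We replace these arguments by one remark. Any two points of the ball are exchanged by an automorphism, and therefore every bounded invariant bilinear form on the trace class is symmetric (Lemma~\ref{lem:sym}). The two sides of \eqref{eq:key}, paired with a trace-class operator, are the values of one such form with its arguments in the two possible orders. No density theorem for Toeplitz operators, strong limit, or commutation of Berezin transforms is needed. The theorem then follows from a short cycle of inclusions, which keeps the outline of \cite{DDMO} but uses none of its lemmas.

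Exchanging two points is the classical trick of Gelfand and Selberg \cite{Se56}. Lemma~\ref{lem:sym} is a form of the multiplicity-freeness of the tensor square of the Bergman representation, and related reproducing-kernel arguments are due to Faraut and Thomas \cite{FT99} and Kobayashi \cite{Ko08}. Our contribution is its use to obtain \eqref{eq:key} directly.

Section~\ref{sec:prelim} sets up the standard objects that appear in the theorem. Section~\ref{sec:sym} contains the new argument, and Section~\ref{sec:main} states and proves the theorem. One of the seven descriptions requires Cohen's factorization, and Appendix~\ref{sec:cohen} proves the case we need.

\section{Preliminaries}\label{sec:prelim}

Let $\cA^2=\cA^2(\Bn)$ be the space of holomorphic functions in $L^2(\Bn,dv)$, where $dv$ is normalized Lebesgue measure. We write $\cB$ for the bounded operators on $\cA^2$ and $\cS^1$ for the trace class, so that $\cB$ is the dual of $\cS^1$ under the trace pairing. The Toeplitz operator with symbol $a\in L^\infty(\Bn)$ is given by $\ip{T_af_1}{f_2}=\int af_1\overline{f_2}\,dv$.

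Let $K_z(w)=(1-\ip{w}{z})^{-n-1}$ be the reproducing kernel, let $P_z$ be the orthogonal projection onto $\mathbb{C}K_z$, and put $\Phi=P_0$. Thus
\begin{equation}\label{eq:Pz}
\ip{P_zf_1}{f_2}=(1-|z|^2)^{n+1}f_1(z)\overline{f_2(z)}.
\end{equation}
The Berezin transform of $S\in\cB$ is $B(S)(z)=\Tr(SP_z)$. It is injective, because $\ip{SK_w}{K_z}$ is holomorphic in $(z,\overline w)$ and hence determined by its values for $z=w$. By the Hahn--Banach theorem, injectivity means that
\begin{equation}\label{eq:total}
\operatorname{span}\{P_z\mid z\in\Bn\}\ \text{ is dense in }\cS^1.
\end{equation}

\subsection{The group and its representation}
The unimodular group $G=\mathrm{SU}(n,1)$ acts on $\Bn$ by M\"obius maps, and the stabilizer $K$ of $0$ acts as the unitary group. For each $z$ there is $\tau_z\in G$ that exchanges $0$ and $z$ \cite[Section 1.2]{Z05}. We regard a function $a$ on the ball as the right-$K$-invariant function $g\mapsto a(g\cdot0)$ on $G$. Haar measure $dg$ is normalized to correspond to $d\lambda=(1-|z|^2)^{-n-1}dv$, and $L^1(\Bn)$ always refers to $d\lambda$. For functions on $G$ we set
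\[
\ell_h\psi(g)=\psi(h^{-1}g),\qquad r_h\psi(g)=\psi(gh),\qquad (\psi*a)(g)=\int_G\psi(h)a(h^{-1}g)\,dh.
\]

A function is \emph{radial} if it is bi-$K$-invariant, that is, a function of $|z|$. If $z=g\cdot0$, then $g=\tau_zk$ with $k\in K$, so $g^{-1}\cdot0=k^{-1}\cdot z$. Radial functions are therefore invariant under $g\mapsto g^{-1}$. Convolution preserves radiality and inversion reverses its order, so
\begin{equation}\label{eq:comm}
\psi*a=a*\psi\qquad\text{for radial }\psi\in L^1(\Bn)\text{ and radial }a\in L^1(\Bn)\cup L^\infty(\Bn).
\end{equation}

Let $j(g,z)$ be the complex Jacobian of $g$ at $z$. Then $\pi(g)f(z)=j(g^{-1},z)f(g^{-1}\cdot z)$ defines a strongly continuous irreducible unitary representation on $\cA^2$, and $\pi(g)K_z$ is a multiple of $K_{g\cdot z}$. Writing $S_g=\pi(g)S\pi(g)^{-1}$, we have
\[
(S_h)_g=S_{gh},\qquad (P_z)_g=P_{g\cdot z}.
\]
For $A\in\cS^1$ the map $g\mapsto A_g$ is continuous in trace norm, since this is so for rank-one operators. An operator is \emph{radial} if $S_k=S$ for all $k\in K$. A superscript $K$ denotes the radial elements of a space.

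We use the Schur orthogonality relation for square-integrable representations \cite[Section IX.3]{Kn86}:
\begin{equation}\label{eq:schur}
\int_G|\ip{f_1}{\pi(g)f_2}|^2\,dg=\|f_1\|^2\|f_2\|^2\qquad(f_1,f_2\in\cA^2).
\end{equation}
Square-integrability and the value of the constant follow from \eqref{eq:Pz} on taking $f_2=1$.

\subsection{Convolutions of operators}
If one of $X,Y\in\cB$ is trace class, put $(X*Y)(g)=\Tr(XY_g)$. This is a bounded continuous function, and cyclicity of the trace gives
\begin{equation}\label{eq:cov}
\ell_h(X*Y)=X_h*Y,\qquad r_h(X*Y)=X*Y_h,\qquad (X*Y)(g)=(Y*X)(g^{-1}).
\end{equation}
In particular, if $X$ and $Y$ are radial, then $X*Y$ is a radial function and equals $Y*X$. For $A,C\in\cS^1$ and $S\in\cB$,
\begin{equation}\label{eq:young}
\|C*S\|_\infty\le\|C\|_1\|S\|,\qquad \|C*A\|_1\le\|C\|_1\|A\|_1.
\end{equation}
The second bound follows from \eqref{eq:schur} and Cauchy--Schwarz for rank-one operators, and then in general from the singular value decomposition.

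Suppose that $(\psi,X)$ lies in $L^1(G)\times\cB$ or in $L^\infty(G)\times\cS^1$. The weak integral $\psi*X=\int_G\psi(g)X_g\,dg$ is the bounded operator determined by
\begin{equation}\label{eq:def}
\Tr\bigl(C(\psi*X)\bigr)=\int_G\psi(g)\,(C*X)(g)\,dg\qquad(C\in\cS^1).
\end{equation}
By \eqref{eq:young} it exists, with norm at most $\|\psi\|_1\|X\|$ or $\|\psi\|_\infty\|X\|_1$, respectively. If $\psi\in L^1(G)$ and $g\mapsto X_g$ is continuous in the operator norm or the trace norm, it is a Bochner integral in that norm. We have
\begin{equation}\label{eq:assoc}
(\psi*X)_h=(\ell_h\psi)*X,\qquad \psi_1*(\psi_2*X)=(\psi_1*\psi_2)*X.
\end{equation}
The second formula holds if $\psi_1,\psi_2\in L^1(G)$, and also if one of them is integrable, the other is bounded, and $X\in\cS^1$. Indeed, both sides paired with $C$ equal $\iint\psi_1(g)\psi_2(h)(C*X)(gh)\,dg\,dh$, which converges absolutely by \eqref{eq:young}. Finally, $\Phi_g=P_{g\cdot0}$ and \eqref{eq:Pz} give
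\[
B(S)=S*\Phi,\qquad T_a=a*\Phi.
\]

\subsection{Uniform continuity and an approximate identity}
Let $\CL$ be the set of $S\in\cB$ for which $g\mapsto S_g$ is norm continuous. It is a $C^*$-algebra, because $G$ acts by $*$-automorphisms. Let $\CR$ be the set of $a\in L^\infty(\Bn)$ for which $h\mapsto r_ha$ is continuous into $L^\infty(G)$. Translation is continuous on $L^1(G)$, so the first formula in \eqref{eq:assoc} gives
\begin{equation}\label{eq:smooth}
L^1(\Bn)^K*\cB\subseteq\CL^K.
\end{equation}

For $\alpha>-1$ put $C_\alpha=\binom{n+\alpha}{n}$ and $\varphi_\alpha(z)=C_\alpha(1-|z|^2)^{n+1+\alpha}$. Then $\varphi_\alpha\,d\lambda$ is a probability measure.

\begin{lemma}\label{lem:ai}
Let $x$ be a radial element of one of the Banach spaces $\CL$, $\cS^1$, $L^1(\Bn)$. Then $\varphi_\alpha*x\to x$ in that space as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
For a function $x$, write $x_g=\ell_gx$. Since $x$ is radial, $\omega(g\cdot0)=\|x_g-x\|$ defines a bounded continuous function on $\Bn$ with $\omega(0)=0$. For $\alpha\ge0$ and $0<t<1$,
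\[
\|\varphi_\alpha*x-x\|\le\int_{\Bn}\omega\,\varphi_\alpha\,d\lambda\le\sup_{|z|\le t}\omega(z)+2\|x\|\,C_\alpha(1-t^2)^\alpha.
\]
Now $C_\alpha$ is a polynomial in $\alpha$. Let $\alpha\to\infty$ and then $t\to0$.
\end{proof}

\section{Invariant forms on the trace class}\label{sec:sym}

\begin{lemma}\label{lem:sym}
Let $\Lambda$ be a bounded bilinear form on $\cS^1$ with $\Lambda(A_g,C_g)=\Lambda(A,C)$ for all $g\in G$ and $A,C\in\cS^1$. Then $\Lambda(A,C)=\Lambda(C,A)$.
\end{lemma}

\begin{proof}
Given $z,w\in\Bn$, put $u=\tau_z^{-1}\cdot w$. The element $\tau_z\tau_u\tau_z^{-1}$ exchanges $z$ and $w$, so $\Lambda(P_z,P_w)=\Lambda(P_w,P_z)$. The claim follows from \eqref{eq:total}.
\end{proof}

\begin{proposition}\label{prop:key}
If $S\in\cB$ and $A\in\cS^1$, then $B(A)*S=(A*S)*\Phi$. If $S$ and $A$ are radial, then
\[
B(A)*S=T_{S*A}.
\]
\end{proposition}

\begin{proof}
Fix $S$ and consider
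\[
\Lambda(A,C)=\int_G(A*\Phi)(g)\,(C*S)(g)\,dg\qquad(A,C\in\cS^1).
\]
This form is bounded by \eqref{eq:young} and invariant by \eqref{eq:cov}. Hence \eqref{eq:def} and Lemma~\ref{lem:sym} give, for every $C\in\cS^1$,
\[
\Tr\bigl(C(B(A)*S)\bigr)=\Lambda(A,C)=\Lambda(C,A)=\Tr\bigl(C((A*S)*\Phi)\bigr).
\]
If $S$ and $A$ are radial, then $A*S=S*A$ is a bounded function on the ball, and its convolution with $\Phi$ is $T_{S*A}$.
\end{proof}

\section{The $\alpha$-Berezin transform and the radial Toeplitz algebra}\label{sec:main}

\subsection{The $\alpha$-Berezin transform}
Let $E_\vm f=\ip{f}{z^\vm}z^\vm$ for $\vm\in\mathbb{N}_0^n$. For $\alpha>-1$, the transform is defined in \cite{DDMO} by
\[
\Ber_\alpha(S)=S*\Phi_\alpha,\qquad
\Phi_\alpha=C_\alpha\sum_{k=0}^\infty(-1)^k\binom{\alpha}{k}\sum_{|\vm|=k}\frac{k!}{\vm!}E_\vm .
\]
By \eqref{eq:Pz} and the multinomial theorem, the inner sum is a positive operator with Berezin transform $(1-|z|^2)^{n+1}|z|^{2k}$ and trace $\int|z|^{2k}dv=n/(n+k)$. Since $\binom{\alpha}{k}=O(k^{-1-\alpha})$, the series converges in $\cS^1$, and the binomial theorem gives $B(\Phi_\alpha)=\varphi_\alpha$. This function is radial and $B$ is injective, so $\Phi_\alpha$ is radial by \eqref{eq:cov}. Thus \eqref{eq:key} is the case $A=\Phi_\alpha$ of Proposition~\ref{prop:key}.

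\subsection{Characterizations of the radial Toeplitz algebra}
The \emph{radial Toeplitz algebra} $\mathfrak{T}(L^\infty)^K$ is the closed algebra generated by the operators $T_a$ with $a\in L^\infty(\Bn)^K$. Closures and limits below are in the operator norm.

\begin{theorem}[{\cite[Theorem 6.14]{DDMO}}]\label{thm:main}
The following sets coincide:
\begin{align*}
\cX_1&=\CL^K,\\
\cX_2&=\{S\in\cB^K\mid\varphi_\alpha*S\to S\text{ as }\alpha\to\infty\},\\
\cX_3&=\{S\in\cB^K\mid T_{\Ber_\alpha(S)}\to S\text{ as }\alpha\to\infty\},\\
\cX_4&=\overline{\{T_a\mid a\in\CR^K\}},\\
\cX_5&=\overline{L^\infty(\Bn)^K*\cS^1},\\
\cX_6&=\mathfrak{T}(L^\infty)^K,\\
\cX_7&=L^1(\Bn)^K*\CL^K.
\end{align*}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:ai} gives $\cX_1\subseteq\cX_2$, and \eqref{eq:key} gives $\cX_2=\cX_3$.

If $S$ is radial, then $a=S*\Phi_\alpha$ is radial, and by \eqref{eq:cov}
\[
\|r_ha-r_{h'}a\|_\infty\le\|S\|\,\|(\Phi_\alpha)_h-(\Phi_\alpha)_{h'}\|_1 .
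\]
So $a\in\CR^K$, and $\cX_3\subseteq\cX_4$. Also $\cX_4\subseteq\cX_5$, because $T_a=a*\Phi$.

To close the cycle, let $a\in L^\infty(\Bn)^K$ and $A\in\cS^1$. Since $a$ is right-$K$-invariant, $a*A_k=a*A$ for $k\in K$. Replacing $A$ by its average over $K$, we may assume that $A$ is radial. Then \eqref{eq:assoc}, \eqref{eq:comm} and Lemma~\ref{lem:ai} for $\cS^1$ give
\[
\varphi_\alpha*(a*A)=a*(\varphi_\alpha*A)\longrightarrow a*A.
\]
The left side lies in the closed space $\cX_1$ by \eqref{eq:smooth}. Hence $\cX_5\subseteq\cX_1$, and the first five sets are equal.

In particular, the closed algebra $\cX_1$ contains $T_a=a*\Phi$ for every bounded radial $a$. Therefore $\cX_4\subseteq\cX_6\subseteq\cX_1$. Finally, $\cX_7\subseteq\cX_1$ by \eqref{eq:smooth}, and the reverse inclusion is Lemma~\ref{lem:cohen}.
\end{proof}

\subsection{Discussion}
Lemma~\ref{lem:sym} also gives the interchange law $(S*A)*C=(S*C)*A$ for all $S\in\cB$ and $A,C\in\cS^1$, without the assumption in \cite[Lemma 3.11(3)]{DDMO} that $A$ and $C$ are radial. For $D\in\cS^1$, the substitution $g\mapsto g^{-1}$ shows that
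\[
\Tr\bigl(D((S*A)*C)\bigr)=\int_G(A*S)(g)\,(C*D)(g)\,dg,
\]
and this is a bounded invariant form in $(A,C)$.

Radiality of $S$ enters \eqref{eq:key} only through the equality $\Phi_\alpha*S=S*\Phi_\alpha$. It cannot be dropped: Mitkovski and Ouyang \cite{MO26} found a compact operator $S$ on the Bergman space of the disc for which the operators $T_{\Ber_\alpha(S)}$, $\alpha\in\mathbb{N}_0$, are not uniformly bounded.

It is known that $\mathfrak{T}(L^\infty)^K$ contains every radial element of the full Toeplitz algebra. This follows by averaging over $K$ from Xia's theorem \cite{X15} that Toeplitz operators are norm dense in that algebra; see \cite{DM23}. Neither fact was used above.

\appendix
\section{Factorization}\label{sec:cohen}

The next lemma is a case of the Cohen--Hewitt theorem \cite{C59,H64}. The proof is a version of Cohen's iteration, which is short here because $L^1(\Bn)^K$ is commutative.

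\begin{lemma}\label{lem:cohen}
Every $S\in\CL^K$ equals $\psi*S'$ for some $\psi\in L^1(\Bn)^K$ and $S'\in\CL^K$.
\end{lemma}

\begin{proof}
Adjoin a unit $\delta$ to $L^1(\Bn)^K$, with $\|c\delta+f\|=|c|+\|f\|_1$. The resulting commutative Banach algebra acts contractively on $\CL^K$ by \eqref{eq:assoc} and \eqref{eq:smooth}. Starting from $u_0=\delta$ and $S_0=S$, we construct $u_j=2^{-j}\delta+f_j$ and $S_j$ with $u_j*S_j=S$, where $f_j\in L^1(\Bn)^K$ and $S_j\in\CL^K$.

Given these, use Lemma~\ref{lem:ai} to choose $e=\varphi_\alpha$ with $\|e*f_j-f_j\|_1\le2^{-j}$ and $\|e*S_j-S_j\|\le2^{-j}$. The element $v=(2\delta-e)^{-1}=\sum_{k\ge0}2^{-k-1}e^{*k}$ lies in $\frac12\delta+L^1(\Bn)^K$ and has norm at most $1$. Put $u_{j+1}=v*u_j$ and $S_{j+1}=(2\delta-e)*S_j$. Then $u_{j+1}*S_{j+1}=S$, and
\[
\|S_{j+1}-S_j\|\le2^{-j},\qquad
\|u_{j+1}-u_j\|=\|v*(e-\delta)*u_j\|\le3\cdot2^{-j}.
\]
Hence $S_j\to S'\in\CL^K$ and $u_j\to\psi\in L^1(\Bn)^K$, with $\psi*S'=S$.
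\end{proof}

\end{document}
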